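# Finite $p$-groups acting on rationally connected varieties: sharp bounds in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for all $p$ and $n$, the finite abelian $p$-groups that act faithfully on a rationally connected variety of dimension $n$. We find the maximal number of generators of a non-abelian $p$-group with such an action, and for odd $p$ we classify the $p$-groups of maximal rank. We also give explicit bounds for the index of an abelian subgroup. In particular, a finite $3$-subgroup of $\mathrm{Cr}_3(\mathbb C)$ has an abelian subgroup of index at most $3$, and it is generated by three elements unless it is $(\mathbb Z/3)^3\times\mathbb Z/3^a$.

## 1. Introduction

We work over $\mathbb C$, and all groups are finite. We write $d(G)$ for the minimal number of generators of $G$, $G'$ for its commutator subgroup and $Z(G)$ for its centre. Throughout, $p$ is a prime, $n\ge1$, and
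$$n=k(p-1)+s,\qquad k=\Big\lfloor\frac n{p-1}\Big\rfloor,\qquad 0\le s\le p-2 .$$
For an abelian group $A$ with invariant factors $m_1\mid\dots\mid m_r$ we put, following [Lo26],
$$c(A)=\sum_{i=1}^r\Big(1-\frac1{m_i}\Big).$$

### Known results

Let $X$ be a rationally connected variety of dimension $n$, and let $G\subset\mathrm{Bir}(X)$ be a $p$-group.

* Loginov [Lo21], completing work of Prokhorov and of Kuznetsova [Ku20], proved that $d(G)\le4$ for $n=p=3$. He asked whether equality forces $G$ to be abelian [Lo21, Question 2.8].
* Xu [Xu20], using Haution's fixed point theorem [Ha19], showed that $G$ is abelian with $d(G)\le n$ if $p>n+1$.
* Kollár and Zhuang [KZ, Proposition 8, Corollary 11] showed that an abelian $G$ has a subgroup of index at most $p^k$ with a fixed point on a smooth projective model. They deduced the sharp bound $d(G)\le n+k$. This bound extends to all $p$-groups by passing to the Frattini quotient [Ku20].
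* Loginov [Lo26] proved that, for $n\le3$, an abelian group $A$ acts faithfully on a rationally connected $n$-fold if and only if $c(A)\le n$. He showed that the condition is sufficient for all $n$, and asked whether it is always necessary [Lo26, Question 1.8]. For elementary abelian groups, necessity is the bound of [KZ].
* By Prokhorov–Shramov [PS16] and Birkar's boundedness theorem, $G$ has an abelian subgroup whose index is bounded in terms of $n$. Haution [Ha26] showed that $G$ embeds in $\mathrm{GL}_{np^k}(\mathbb C)$. This bounds the index by the $p$-part of $(np^k)!$, which is doubly exponential in $n$ for fixed $p$.

### New results

**Theorem A.** *Let $A$ be an abelian $p$-group, or more generally an abelian group with at most one non-cyclic Sylow subgroup. Then $A$ acts faithfully on some rationally connected variety of dimension $n$ if and only if $c(A)\le n$.*

The new part is necessity. It answers [Lo26, Question 1.8] for all $p$-groups in all dimensions. For example, $(\mathbb Z/p^a)^{n+1}$ acts in dimension $n$ exactly when $p^a\le n+1$, whereas [KZ] gives only $a\le k$.

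**Theorem B.** *Let $X$ be a rationally connected variety of dimension $n$, and let $G\subset \mathrm{Bir}(X)$ be a $p$-group.*

1. *If $G$ is non-abelian, then $n\ge p-1$ and*
$$d(G)\le n+k-(p-2).$$
*This is sharp for every $p$ and every $n\ge p-1$.*
2. *If $p$ is odd and $d(G)=n+k$, then*
$$G\cong(\mathbb Z/p)^{kp}\times\mathbb Z/p^{a_1}\times\dots\times\mathbb Z/p^{a_s}\qquad\text{with all } a_i\ge1 .$$
*All these groups occur.*

For $p=2$, groups of maximal rank need not be abelian: the $n$-th power of the dihedral group of order $8$ acts on $(\mathbb P^1)^n$.

**Theorem C.** *Let a $p$-group $G$ act faithfully on a smooth projective rationally connected variety $X$ of dimension $n$. Let $q\geq 1$ be the largest power of $p$ with $q\le n+1$.*

1. *$G$ has an abelian subgroup of index at most $p^{k^2}$.*
2. *$G$ has an abelian subgroup that fixes a point of $X$, is generated by $n$ elements, and has index at most $p^kq^{n-1}\le2^n(n+1)^{n-1}$.*

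Taking $n=p=3$, so that $k=s=1$, we obtain the following strengthening of the main theorem of [Lo21]. It answers [Lo21, Question 2.8] affirmatively for $p=3$.

**Corollary D.** *Let $X$ be a rationally connected threefold, and let $G\subset\mathrm{Bir}(X)$ be a $3$-group. Then $G$ has an abelian subgroup of index at most $3$. Moreover, either $d(G)\le3$, or $G\cong(\mathbb Z/3)^3\times\mathbb Z/3^a$ for some $a\ge1$.*

These statements are already sharp in $\mathrm{Cr}_3(\mathbb C)$; see §6. We do not settle [Lo26, Question 1.8] for groups with two or more non-cyclic Sylow subgroups, and we do not claim that Theorem C is sharp in general.

### Method

For an abelian cover with rationally connected total space, the Euler characteristics of the eigensheaves form a delta function on the character group. Riemann–Roch expresses this function as a polynomial of degree at most $n$ in integer parts of linear forms. We introduce a weighted degree modulo $p$ in which such an expression has degree at most $n$, while the delta function has degree $c(A)$. For non-abelian groups, the top coefficients of the polynomial vanish modulo $p$, which improves the bound.

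The counting step is in the tradition of the Chevalley–Warning theorem and of Olson's zero-sum theorem [Ol69]. The use of invariant cycles and Todd denominators comes from [Ha19] and [KZ].

## 2. Preliminaries

We use the following standard facts.

* A finite group of birational automorphisms acts regularly on some smooth projective model, and equivariant log resolutions exist.
* A smooth projective rationally connected variety $X$ has $H^i(X,\mathcal O_X)=0$ for $i>0$.
* If $G$ acts faithfully on a rationally connected $n$-fold $X$, then every subquotient $H/N$ of $G$ acts faithfully on the rationally connected $n$-fold $X/N$.
* If $G$ acts faithfully on a variety, then the stabiliser of a smooth point acts faithfully on the cotangent space at that point.
* If an abelian group $A$ acts faithfully on $X$, then every character of $A$ occurs in $\mathbb C(X)$, and its eigenspace is one-dimensional over $\mathbb C(X)^A$.
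* Every irreducible representation of a $p$-group is induced from a one-dimensional representation of a subgroup. In particular, its dimension is a power of $p$.

Unless stated otherwise, $X$ denotes a smooth projective rationally connected variety of dimension $n$.

**Lemma 2.1.** *Let $Y$ be a smooth projective $n$-fold, and let $D_1,\dots,D_t$ be divisors on $Y$, not necessarily distinct, with $0\le t\le n$. Then*
$$p^{\lfloor (n-t)/(p-1)\rfloor}\int_Y\prod_{j=1}^t(e^{D_j}-1)\,\mathrm{td}(Y)$$
*is a $\mathbb Z_{(p)}$-linear combination of numbers $\int_YM$, where $M$ is a monomial of degree $n$ in the $D_j$ and the Chern classes of $Y$.*

*Proof.* Consider the power series over $\mathbb Q$ in which every coefficient in degree $i$ has $p$-adic valuation at least $-i/(p-1)$. They form a ring, which contains the inverse of each of its elements with constant term $1$. Since $v_p((i+1)!)\le i/(p-1)$, this ring contains $(e^x-1)/x$ and $x/(1-e^{-x})$.

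The integrand is therefore $D_1\cdots D_t$ times such a series in the $D_j$ and the Chern roots of $T_Y$, symmetric in the latter. Only the part of this series of degree $n-t$ contributes to the integral. ∎

## 3. Central subgroups and intersection numbers

**Lemma 3.1.** *Let $G$ act faithfully on $X$, and let $C\subset Z(G)$ be a subgroup. Let $Y$ be a smooth projective model of $X/C$ on which $G/C$ acts regularly. For every character $\psi$ of $C$ there is a $G$-linearised line bundle $L_\psi$ on $Y$ on which $C$ acts by $\psi$.*

*Proof.* Let $\pi\colon\widetilde X\to Y$ be the normalisation of $Y$ in $\mathbb C(X)$. Let $L_\psi$ be the $\psi$-eigensheaf of $\pi_*\mathcal O_{\widetilde X}$. It is reflexive of rank one, hence invertible because $Y$ is smooth. It is $G$-stable because $C$ is central. ∎

Euler characteristics of such bundles were used by Duncan and Sharma [DS25] to bound exponents of Amitsur groups. Part (1) of the next lemma is a variant of that idea in several variables.

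**Lemma 3.2.** *Let a $p$-group $G$ act faithfully on $X$.*

1. *If $Z(G)\cap G'\cong\prod_i\mathbb Z/e_i$, then $\sum_i(e_i-1)\le n$. In particular, $Z(G)\cap G'$ is generated by $k$ elements and has exponent dividing $q$.*
2. *Every character $\psi$ of $Z(G)$ is the central character of an irreducible representation of $G$ of dimension at most $p^k$.*

*Proof.* (1) Apply Lemma 3.1 to $C=Z(G)\cap G'$. Choose a basis $\psi_i$ of the character group of $C$, with $\psi_i$ of order $e_i$. The function
$$f(t)=\chi\Big(Y,\bigotimes_iL_{\psi_i}^{t_i}\Big)$$
is a polynomial of degree at most $n$, and $f(0)=1$.

Suppose that $0\le t_i<e_i$ and $t\ne0$. Then $C\subset G'$ acts on the cohomology groups by a nontrivial character. These representations of $G$ therefore have no one-dimensional summand, so $p\mid f(t)$.

Let $\Delta_i$ be the forward difference operator in $t_i$. It follows that
$$\Big(\prod_i\Delta_i^{e_i-1}f\Big)(0)\equiv\pm1\pmod p.$$
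Hence $\sum(e_i-1)\le\deg f\le n$.

(2) Apply Lemma 3.1 to $C=Z(G)$. Let $p^m$ be the least dimension of an irreducible representation with central character $\psi$. Then $p^m$ divides $\chi(Y,L_\psi\otimes E)$ for every $G/C$-linearised vector bundle $E$.

Let $x_1,\dots,x_n$ be the Chern roots of $T_Y$. The $i$-th elementary symmetric function of the $e^{x_j}-1$ is the Chern character of an integer combination $\gamma_i$ of exterior powers of $T_Y$. It equals $c_i(Y)$ plus terms of higher degree. So, for $i_1+\dots+i_t=n$, Riemann–Roch gives
$$\int_Yc_{i_1}(Y)\cdots c_{i_t}(Y)=\chi(Y,L_\psi\otimes\gamma_{i_1}\otimes\dots\otimes\gamma_{i_t})\equiv0\pmod{p^m}.$$
By Lemma 2.1, applied with no divisors, $p^m$ divides $p^k\chi(Y,\mathcal O_Y)=p^k$. ∎

For abelian groups one can take $e=1$ in the next lemma. That case is essentially contained in [Ha19] and [KZ].

**Lemma 3.3.** *Let a $p$-group $G$ act faithfully on a smooth projective variety $Y$ of dimension $n$. Let $e$ be a power of $p$ such that $Z(S)\cap S'$ has exponent dividing $e$ for every subquotient $S$ of $G$. Let $p^b$ be the least index of an abelian subgroup of $G$ that has a fixed point on $Y$. Then*
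$$p^b\ \Big|\ e^{n-1}\int_YM$$
*for every monomial $M$ of degree $n$ in the Chern classes of $Y$ and the classes of $G$-invariant divisors.*

*Proof.* **Step 1: splitting the cotangent bundle.** The differentials of a transcendence basis of $\mathbb C(Y)^G$ form a $G$-invariant rational frame of $\Omega^1_Y$. This frame defines an equivariant rational section of the bundle of complete flags in $\Omega^1_Y$. Let $\widetilde Y$ be the closure of its image.

The morphism $\widetilde Y\to Y$ is birational and equivariant, and the pullback of $\Omega^1_Y$ has a filtration whose quotients are $G$-linearised line bundles. So $\int_YM$ is an integer combination of intersection numbers $L_1\cdots L_n$ of $G$-linearised line bundles on $\widetilde Y$.

The stabiliser of a point of $\widetilde Y$ acts faithfully on a cotangent space of $Y$ and preserves a complete flag in it. Being finite, it is abelian. Hence the length of every orbit on $\widetilde Y$ is divisible by $p^b$.

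**Step 2: semi-invariant sections.** Let $V\subset\widetilde Y$ be an irreducible closed subvariety with setwise stabiliser $N$, and let $L$ be a $G$-linearised line bundle. We claim that $L^e|_V$ has a nonzero $N$-semi-invariant rational section.

Let $S$ be the image of $N$ in the automorphism group of the total space of $L|_V$. Let $H\subset S$ be the kernel of the action on $V$. Since $V$ is projective, $H$ acts on $L|_V$ by scalars, through a character $\psi$. In particular, $H$ is central in $S$.

By assumption, $\psi^e$ is trivial on $H\cap S'$, so it extends to a character $\lambda$ of $S$. The generic fibre of $L^e|_V\otimes\lambda^{-1}$ then carries a semilinear action of $S/H$, and $S/H$ acts faithfully on $\mathbb C(V)$. Hilbert's Theorem 90 gives a nonzero invariant vector, which proves the claim.

For $V=\widetilde Y$ we have $H=1$, so $L$ itself has a nonzero invariant rational section.

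**Step 3: invariant cycles.** The divisor of a semi-invariant section is invariant. Apply Step 2 to one component in each orbit of components of a $G$-invariant cycle $\gamma$, and translate by $G$. This shows that $e\,c_1(L)\cap\gamma$ is represented by a $G$-invariant cycle. For $\gamma=[\widetilde Y]$ the factor $e$ is not needed.

Thus $e^{n-1}L_1\cdots L_n$ is the degree of a $G$-invariant zero-cycle on $\widetilde Y$. By Step 1, it is divisible by $p^b$. ∎

## 4. A weighted degree modulo $p$

Fix powers $m_1,\dots,m_r$ of $p$, and put $c=\sum(1-1/m_i)$. For $j\in\mathbb Z_{\ge0}^r$ define a function $b_j\colon\mathbb Z^r\to\mathbb F_p$ and its weight by
$$b_j(a)=\prod_i\binom{a_i}{j_i}\bmod p,\qquad w(j)=\sum_i\frac{j_i}{m_i}.$$
Let $W_{\le t}$ and $W_{<t}$ be the $\mathbb F_p$-spans of the $b_j$ with $w(j)\le t$ and $w(j)<t$ respectively.

The product $\binom xi\binom xj$ is an integer-valued polynomial of degree $i+j$, hence an integer combination of the $\binom xl$ with $l\le i+j$. Therefore
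$$W_{\le t}\,W_{\le u}\subset W_{\le t+u},\qquad W_{<t}\,W_{\le u}\subset W_{<t+u}.\tag{4.1}$$

**Lemma 4.1.** *Let $\varphi\colon\mathbb Z^r\to\mathbb F_p$ satisfy $\sum_{0\le a_i<m_i}\varphi(a)\ne0$. If $\varphi\in W_{\le t}$, then $c\le t$. If $\varphi\in W_{<t}$, then $c<t$.*

*Proof.* The sum of $b_j$ over the box $0\le a_i<m_i$ is $\prod_i\binom{m_i}{j_i+1}$. Since each $m_i$ is a power of $p$, this vanishes modulo $p$ unless $j_i=m_i-1$ for all $i$. That index $j$ has weight $c$. ∎

**Lemma 4.2.** *Let $u_1,\dots,u_r\in\mathbb Z$, $\beta\in\mathbb Q$ and $\nu\in\mathbb Z_{\ge0}$. The function*
$$a\longmapsto\binom{\lfloor\beta+\sum_iu_ia_i/m_i\rfloor}{\nu}\bmod p$$
*lies in $W_{\le\nu}$, and its class modulo $W_{<\nu}$ does not depend on $\beta$.*

*Proof.* Let $m$ be a power of $p$ divisible by all the $m_i$, and put
$$x=\lfloor m\beta\rfloor+\sum_i\frac m{m_i}u_ia_i\in\mathbb Z .$$
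The integer part in the statement equals $\lfloor x/m\rfloor$. Write $x=m\lfloor x/m\rfloor+x_0$ with $0\le x_0<m$. In $\mathbb F_p[[z]]$ we have
$$(1+z)^x=(1+z^m)^{\lfloor x/m\rfloor}(1+z)^{x_0}.$$
So, as in Lucas' congruence, our function is the coefficient of $z^{m\nu}$ in $(1+z)^x$.

Now put $y_i=(1+z^{m/m_i})^{u_i}-1$, which is divisible by $z^{m/m_i}$. Then
$$(1+z)^x=(1+z)^{\lfloor m\beta\rfloor}\prod_i(1+y_i)^{a_i}=\sum_jb_j(a)\,(1+z)^{\lfloor m\beta\rfloor}\prod_iy_i^{j_i}.$$
The series $\prod_iy_i^{j_i}$ is divisible by $z^{mw(j)}$. Hence only indices with $w(j)\le\nu$ contribute to the coefficient of $z^{m\nu}$. When $w(j)=\nu$, only the constant term $1$ of $(1+z)^{\lfloor m\beta\rfloor}$ contributes. ∎

## 5. The main inequality

### An identity for abelian covers

Let an abelian group $A$ act faithfully on $X$, and let $B\subset A$ be a subgroup. Let $Y$ be a smooth projective model of $X/B$ on which $A/B$ acts regularly.

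Write the character group of $B$ as a direct sum of cyclic groups, with generators $\chi_i$ of orders $m_i$. Extend each $\chi_i$ to $A$, and choose an $A$-eigenfunction $f_i\in\mathbb C(X)^*$ with that character. Then $g_i=f_i^{m_i}$ lies in $\mathbb C(Y)$, and its divisor is $A/B$-invariant.

After an equivariant blow-up of $Y$, the divisors of all the $g_i$ are supported on an invariant simple normal crossing divisor $D$. Let $D_1,\dots,D_N$ be the sums over the $A/B$-orbits of components of $D$, and write
$$\operatorname{div}(g_i)=\sum_ju_{ij}D_j,\qquad \ell_j(a)=\sum_i\frac{u_{ij}a_i}{m_i}.$$

Let $\pi\colon\widetilde X\to Y$ be the normalisation of $Y$ in $\mathbb C(X)$. The monomials $f^a=\prod f_i^{a_i}$ with $0\le a_i<m_i$ form a basis of $\mathbb C(X)$ over $\mathbb C(Y)$, and they have distinct $B$-characters. For $g\in\mathbb C(Y)^*$, the function $gf^a$ is regular over an open subset of $Y$ if and only if $\operatorname{div}(g)+\sum_j\ell_j(a)D_j\ge0$ on that subset. This gives the usual eigensheaf decomposition (compare [EV92, §3]):
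$$\pi_*\mathcal O_{\widetilde X}\cong\bigoplus_{0\le a_i<m_i}\mathcal O_Y\Big(\sum_j\lfloor\ell_j(a)\rfloor D_j\Big).$$

The map $\pi$ is étale outside $D$. By Abhyankar's lemma, $\widetilde X$ has quotient singularities, and these are rational [KM98, Proposition 5.15]. Hence $H^i(\widetilde X,\mathcal O_{\widetilde X})=H^i(X,\mathcal O_X)=0$ for $i>0$. So the summand with $a=0$ has Euler characteristic $1$, and all the other summands have Euler characteristic $0$.

For $\nu\in\mathbb Z_{\ge0}^N$ put
$$\varepsilon_\nu=\int_Y\prod_j(e^{D_j}-1)^{\nu_j}\,\mathrm{td}(Y).$$
This is an integer by Riemann–Roch, and it vanishes if $|\nu|=\sum\nu_j>n$. Expanding $e^{xD_j}=\sum_{l}\binom xl(e^{D_j}-1)^l$ in the Riemann–Roch formula for each summand, we obtain, for $0\le a_i<m_i$,
$$\sum_{|\nu|\le n}\varepsilon_\nu\prod_j\binom{\lfloor\ell_j(a)\rfloor}{\nu_j}=\begin{cases}1,&a=0,\\0,&a\ne0.\end{cases}\tag{5.1}$$

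### Consequences

**Theorem 5.1.** *Let an abelian $p$-group $A$ act faithfully on $X$, and let $B\subset A$ be a subgroup. Let $h\geq 0$ be an integer. Suppose that, on some smooth projective equivariant model $Y$ of $X/B$, the length of every $A/B$-orbit is divisible by $p^h$. Then*
$$c(B)+h(p-1)\le n .$$

*Proof.* The hypothesis is preserved by equivariant blow-ups of $Y$, so we may use the construction above.

Apply Lemma 3.3 to $A/B$ with $e=1$. It shows that $p^h$ divides $\int_YM$ for every monomial $M$ of degree $n$ in the $D_j$ and the Chern classes of $Y$. By Lemma 2.1, for $|\nu|\le n$,
$$v_p(\varepsilon_\nu)\ge h-\Big\lfloor\frac{n-|\nu|}{p-1}\Big\rfloor .$$
Hence $p\mid\varepsilon_\nu$ whenever $|\nu|>n-h(p-1)$.

By Lemma 4.2 and (4.1), the left side of (5.1), reduced modulo $p$, therefore lies in $W_{\le n-h(p-1)}$. Its sum over the box $0\le a_i<m_i$ is $1$. Lemma 4.1 gives $c(B)\le n-h(p-1)$. ∎

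The case $B=1$ recovers the orbit bound of [KZ]. The case $B=A$, $h=0$ gives $c(A)\le n$.

**Proposition 5.2.** *Let $P$ be an abelian $p$-group and let $m_0>1$. If $P\times\mathbb Z/m_0$ acts faithfully on $X$, then $c(P)<n$.*

*Proof.* Use (5.1) for $A=B=P\times\mathbb Z/m_0$. Let $a_0$ be the variable belonging to $\mathbb Z/m_0$, and let $a_1,\dots,a_r$ be the variables belonging to $P$.

For $t=0,1$, let $\varphi_t(a_1,\dots,a_r)$ be the left side of (5.1) at $a_0=t$, reduced modulo $p$. Changing $t$ changes only the constant terms of the affine forms $\ell_j$. By Lemma 4.2 and (4.1), we have $\varphi_0-\varphi_1\in W_{<n}$. By (5.1), the sum of $\varphi_0-\varphi_1$ over the box is $1$. Lemma 4.1 gives $c(P)<n$. ∎

## 6. Proofs of Theorems A and B

### Proof of Theorem A

*Necessity.* Write $A=P\times\mathbb Z/m_0$, where $P$ is a $p$-group and $p\nmid m_0$. If $P=1$, then $c(A)<1\le n$. If $m_0=1$, apply Theorem 5.1 with $B=A$ and $h=0$.

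Otherwise, let $m$ be the exponent of $P$. We have $c(P)\in\frac1m\mathbb Z$, and $c(P)<n$ by Proposition 5.2. So $c(P)\le n-1/m$. The invariant factors of $A$ are those of $P$, with the last one, $m$, replaced by $mm_0$. Hence
$$c(A)=c(P)+\frac1m-\frac1{mm_0}<n .$$

*Sufficiency.* This is [Lo26, Proposition 1.7]; we include a proof. Let $A\ne1$ have invariant factors $m_1\mid\dots\mid m_r$, with $c(A)\le n$. Choose general hyperplanes $H_i=\{l_i=0\}$ in $\mathbb P^n$ for $0\le i\le r$. Let $\pi\colon V\to\mathbb P^n$ be the normalisation in the field obtained by adjoining $(l_i/l_0)^{1/m_i}$ for $1\le i\le r$.

This is a Galois cover with group $A$, and $K_V=\pi^*(K_{\mathbb P^n}+\Delta)$, where
$$\Delta=\Big(1-\frac1{m_r}\Big)H_0+\sum_{i=1}^r\Big(1-\frac1{m_i}\Big)H_i .$$
The pair $(\mathbb P^n,\Delta)$ is klt and $\deg\Delta<n+1$. So $V$ is a klt Fano variety [KM98, Proposition 5.20]. Klt Fano varieties are rationally connected [Zh06]. ∎

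### Proof of Theorem B

*The bound in (1).* Choose a normal subgroup $N$ of $G$ that is contained in $G'$ with index $p$. Since $N$ lies in the Frattini subgroup, $d(G/N)=d(G)$. Replacing $G$ by $G/N$, and $X$ by a smooth equivariant model of $X/N$, we may assume that $|G'|=p$.

Then $G'$ is central, and $[x^p,y]=[x,y]^p=1$ for all $x,y\in G$. So $G/Z(G)$ is an $\mathbb F_p$-vector space, on which the commutator is a nondegenerate alternating form. Let its dimension be $2h$, where $h\ge1$.

Let $Y$ be a smooth projective equivariant model of $X/Z(G)$. Choose a character $\psi$ of $Z(G)$ that is nontrivial on $G'$, and let $L_\psi$ be as in Lemma 3.1.

For $y\in Y$, the stabiliser $G_y\supset Z(G)$ acts on the fibre of $L_\psi$ at $y$ by a character extending $\psi$. Hence $(G_y)'\ne G'$, so $G_y$ is abelian. Thus $G_y/Z(G)$ is isotropic, and the length of the orbit of $y$ is divisible by $p^h$.

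Apply Theorem 5.1 to $A=G/G'$, acting on a smooth model of $X/G'$, and to $B=Z(G)/G'$. We obtain
$$\frac{p-1}p\,d(B)\le c(B)\le n-h(p-1).$$
In particular, $n\ge p-1$. Moreover,
$$d(G)=d(A)\le d(B)+2h\le\frac{pn}{p-1}-h(p-2)\le\frac{pn}{p-1}-(p-2).$$
Since $\lfloor pn/(p-1)\rfloor=n+k$, the bound follows.

*The classification in (2).* By (1), $G$ is abelian. It has $n+k=kp+s$ nontrivial invariant factors $m_i$, and Theorem A gives $\sum1/m_i\ge k$. If exactly $t$ of the $m_i$ exceed $p$, then
$$k\le\frac{kp+s-t}p+\frac t{p^2}.$$
So $t\le s+s/(p-1)<s+1$. At least $kp$ of the invariant factors therefore equal $p$, as claimed.

*Examples.* The Fermat hypersurface
$$F=\{x_0^p+\dots+x_p^p=0\}\subset\mathbb P^p$$
is a smooth Fano variety of dimension $p-1$. It has a faithful diagonal action of $(\mathbb Z/p)^p$; this is Esser's example in [KZ]. So every group listed in (2) acts faithfully on $F^k\times\mathbb P^s$.

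Adding the cyclic permutation of $x_1,\dots,x_p$ gives a faithful action of $W=\mathbb Z/p\wr\mathbb Z/p$ on $F$. The group $W$ is non-abelian and $d(W)=2$. For $k\ge1$, the non-abelian group
$$W\times(\mathbb Z/p)^{(k-1)p+s}$$
acts faithfully on $F^k\times\mathbb P^s$. Its minimal number of generators is $2+(k-1)p+s=n+k-(p-2)$. So (1) is sharp. ∎

For $p=3$, the variety $F$ is a smooth cubic surface and hence rational. All these examples then lie in $\mathrm{Cr}_n(\mathbb C)$.

## 7. Proof of Theorem C

(1) We prove the following claim by induction on $m\geq 0$.

> *Let $H\subset G$ be a subgroup. Suppose that $H$ has a representation that is faithful on $H'$ and whose irreducible summands have dimension at most $p^m$. Then $H$ has an abelian subgroup of index at most $p^{km}$.*

If $m=0$, then $H'=1$ and there is nothing to prove.

Let $m\ge1$, and let $E$ be the subgroup of elements of order dividing $p$ in $Z(H)\cap H'$. By Lemma 3.2(1), $E$ has dimension at most $k$ over $\mathbb F_p$. We can therefore choose irreducible summands $U_1,\dots,U_t$, with $t\le k$, whose sum $U$ is faithful on $E$. Every nontrivial normal subgroup of $H$ contained in $H'$ meets $E$ nontrivially. So $U$ is faithful on $H'$.

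If $\dim U_i=1$, put $H_i=H$. Otherwise $U_i$ is induced from a subgroup $H_i$ of index $p$. This subgroup is normal, so $U_i|_{H_i}$ is a sum of $p$ representations of dimension $(\dim U_i)/p$.

The intersection $H_0$ of the $H_i$ has index at most $p^k$ in $H$. The representation $U|_{H_0}$ is faithful on $H_0'$, and its irreducible summands have dimension at most $p^{m-1}$. The induction hypothesis applied to $H_0$ proves the claim.

Now choose, for each character of $Z(G)$, an irreducible representation as in Lemma 3.2(2). Their sum is faithful on $Z(G)$, hence on $G$. The claim with $H=G$ and $m=k$ proves (1).

(2) Every subquotient of $G$ acts faithfully on a rationally connected $n$-fold. By Lemma 3.2(1), we may therefore apply Lemma 3.3 to $Y=X$ with $e=q$.

Let $p^b$ be the least index of an abelian subgroup with a fixed point. Then $p^b$ divides $q^{n-1}$ times every Chern number of $X$. By Lemma 2.1,
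$$p^b\ \big|\ p^kq^{n-1}\chi(X,\mathcal O_X)=p^kq^{n-1}.$$
An abelian group with a fixed point acts faithfully and diagonalisably on an $n$-dimensional cotangent space, so it is generated by $n$ elements. Finally, $p^k\le2^{(p-1)k}\le2^n$ and $q\le n+1$. ∎

Corollary D follows from Theorem C(1), Theorem B and the bound $d(G)\le n+k=4$.

**Remark.** The upper bounds use rational connectedness only through the vanishing $H^i(X,\mathcal O_X)=0$ for $i>0$. By Hodge symmetry, this vanishing passes to smooth models of finite quotients. So the necessity in Theorem A and the bounds in Theorems B and C hold for every smooth projective complex variety with this vanishing.
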